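\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\seg}[2]{\llbracket #1,#2\rrbracket}
\DeclareMathOperator{\diam}{diam}

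\begin{document}

\title{The conformal dimension of L\'evy trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'evy trees are the random geodesic $\R$-trees that describe the genealogy of continuous-state branching processes. They include the Brownian tree, whose conformal dimension was shown to be $1$ by Miller and Tian. We compute the conformal dimension of every compact critical or subcritical L\'evy tree in terms of its branching mechanism, and we prove that it is never attained when it is finite. In particular, all stable trees have conformal dimension $1$, but no quasisymmetric image of the Brownian tree or of a stable tree has Hausdorff dimension $1$. For general branching mechanisms, every value in $[1,\infty]$ occurs.
\end{abstract}

\maketitle
\tableofcontents

\setlength{\parindent}{0pt}
\setlength{\parskip}{0.5\baselineskip}

\section{Introduction}

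\emph{L\'evy trees} \cite{LGLJ98,DLG02,DLG05} are the scaling limits of Galton--Watson trees. The family is indexed by a \emph{branching mechanism}
\begin{equation}\label{eq:psi}
 \psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda r}-1+\lambda r)\,\pi(dr),
 \qquad \int_1^\infty\frac{d\lambda}{\psi(\lambda)}<\infty,
\end{equation}
where $\alpha,\beta\ge0$ and $\int (r\wedge r^2)\,\pi(dr)<\infty$. The integral condition on $1/\psi$ is the one that makes the tree compact. The $\psi$-L\'evy tree is described by a $\sigma$-finite measure $\bN$ on compact rooted geodesic $\R$-trees. The $\bN$-measure $v(t)$ of the set of trees of height greater than $t$ is determined by
\begin{equation}\label{eq:v}
 \int_{v(t)}^\infty\frac{d\lambda}{\psi(\lambda)}=t .
\end{equation}
Taking $\psi(\lambda)=\lambda^\gamma$ with $\gamma\in(1,2]$ gives the \emph{$\gamma$-stable tree}, of Hausdorff dimension $\gamma/(\gamma-1)$. The case $\gamma=2$ is, up to scaling, the \emph{Brownian tree} of Aldous \cite{Ald91}.

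Two metrics $d$ and $D$ on a set $X$ are \emph{quasisymmetrically equivalent} \cite{TV80} if, for some homeomorphism $\phi$ of $[0,\infty)$,
\[
 \frac{D(x,z)}{D(y,z)}\le\phi\!\left(\frac{d(x,z)}{d(y,z)}\right)\qquad\text{for all distinct }x,y,z\in X .
\]
Pansu's \emph{conformal dimension} \cite{Pan89} of $(X,d)$ is the infimum of the Hausdorff dimension $\dim_H(X,D)$ over all such $D$. It is \emph{attained} if this infimum is a minimum.

The conformal dimension of a random fractal is known in only a few cases. It is $3/2$ for the graph of Brownian motion \cite{BHL25} and $2$ for the Brownian sphere \cite{MT26a}. The work closest to ours is that of Miller and Tian \cite{MT26b}, who proved that it is $1$ for the Brownian tree. Their theorem does not say whether this value is attained, nor what happens for other L\'evy trees. We answer both questions. Set
\begin{equation}\label{eq:Lambda}
 a_k:=\log_2\frac{v(2^{-k})}{v(2^{1-k})},\qquad
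 \Lambda_K:=\liminf_{n\to\infty}\frac1n\sum_{k=1}^n(a_k-K)_+,\qquad
 \Lambda:=\lim_{K\to\infty}\Lambda_K\in[0,\infty].
\end{equation}
The last limit exists because $\Lambda_K$ is non-increasing in $K$.

\begin{theorem}\label{thm:main}
Let $\psi$ be as in \eqref{eq:psi}. The following hold for $\bN$-almost every tree $(\cT,d)$.
\begin{enumerate}
\item[(i)] The conformal dimension of $(\cT,d)$ is $1+\Lambda$.
\item[(ii)] If $\Lambda<\infty$, then it is not attained: $\dim_H(\cT,D)>1+\Lambda$ for every metric $D$ quasisymmetrically equivalent to $d$.
\end{enumerate}
\end{theorem}

Informally, $a_k$ is the amount of branching at scale $2^{-k}$. A quasisymmetric change of metric can compensate for any bounded amount of branching per scale, and $\Lambda$ measures what is left over. For the usual branching mechanisms nothing is left over.

\begin{corollary}\label{cor:stable}
Suppose that $\psi$ is regularly varying at infinity with index in $(1,2]$, as is the case whenever $\beta>0$. Then $\bN$-almost everywhere the conformal dimension is $1$ and is not attained. The same holds almost surely for the Brownian tree and the stable trees with unit volume.
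\end{corollary}

Some regularity of $\psi$ is needed here, and knowing its growth exponent is not enough.

\begin{theorem}\label{thm:examples}
For each $\gamma\in(1,2)$ there is a branching mechanism with $\psi(\lambda)=\lambda^{\gamma+o(1)}$ as $\lambda\to\infty$ whose L\'evy tree has conformal dimension $1/(\gamma-1)$. There is also a compact L\'evy tree of infinite conformal dimension. Hence every value in $[1,\infty]$ is the conformal dimension of a L\'evy tree.
\end{theorem}

By \cite{DLG05}, the first of these trees has the same Hausdorff and packing dimensions as the $\gamma$-stable tree. Their conformal dimensions nevertheless differ.

For deterministic trees, Kinneberg \cite{Kin17} proved that doubling and bounded turning imply conformal dimension $1$; see also \cite{BM20}. This does not cover the Brownian tree, which has no quasisymmetric embedding into a doubling space \cite{Tro21}. Theorem~\ref{thm:examples} shows that doubling cannot be dropped from Kinneberg's theorem, even for geodesic trees of finite Hausdorff dimension. Non-attainment of conformal dimension $1$ was discovered by Bishop and Tyson \cite{BT01a} for the antenna set. Azzam \cite{Azz15} showed that a space in which every ball contains a tripod of comparable size has no quasisymmetric image of dimension $1$. Dimension bounds for continua that wiggle at only a positive proportion of scales appear in \cite{GJM12}.

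Our upper bound follows the strategy of \cite{MT26b}, which builds on \cite{CP13}: we construct a metric from an admissible weight and estimate a moment of the weight. The weight of \cite{MT26b} is designed to preserve the size of the whole skeleton. This is not suited to stable trees, where a single branch point carries of order $r^{-1/(\gamma-1)}$ subtrees of height $r$. In Section~\ref{section:weight} we therefore also contract the skeleton near its branch points, except where they are so crowded that this would destroy admissibility.

The lower bound is a modulus argument in the tradition of \cite{Pan89,BT01b}, phrased in terms of flows of finite energy on a tree (cf.~\cite{LP16}). In Section~\ref{section:flow} we build a random hierarchy of segments and a flow through it. Scales with very large $a_k$ produce the term $\Lambda$. At the other scales we divert a little of the flow into one side branch, as in the antenna set, and this produces the strict inequality in (ii).

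\section{Background}

\subsection{Notation}

We write $\N=\{1,2,\dots\}$ and $[a,b]_\Z=[a,b]\cap\Z$. The relation $f\asymp g$ means that $f/g$ is bounded above and below by positive constants. Throughout, $M=2^\mu$ is a large power of two and
\[
 r_k:=M^{-k},\qquad k\in\Z .
\]
Let $(\cT,d)$ be a compact geodesic $\R$-tree with root $o$. The segment between $x$ and $y$ is $\seg xy$. We call $x$ an \emph{ancestor} of $y$ if $x\in\seg oy$, and $x\wedge y$ denotes the last common ancestor of $x$ and $y$. We let $H(x)$ be the largest distance from $x$ to one of its descendants, and $H(\cT):=H(o)$ is the \emph{height} of $\cT$.

A \emph{subtree above $x$} is the closure of a component of $\cT\setminus\{x\}$ that does not contain $o$; it is rooted at $x$. If $d(o,x)=a$, we also call it a subtree \emph{above level $a$}. A subtree \emph{branching off $\seg oz$} is the closure of a component of $\cT\setminus\seg oz$, rooted at the point where it meets $\seg oz$. The subtrees that branch off at the same point form a \emph{forest}, whose height is the largest of their heights. Closed $d$-balls are denoted by $\overline B(x,r)$.

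\subsection{L\'evy trees}

\subsubsection{The height function}

Define
\[
 \theta(t):=\frac{\psi(v(t))}{v(t)}=-\frac{d}{dt}\ln v(t),\qquad b(t):=t\,\theta(t).
\]

\begin{lemma}\label{lem:theta}
The function $\theta$ is non-increasing. For all $t,\lambda>0$ and $k\in\Z$,
\[
 \frac1t\le\theta(t)\le\psi'(v(t))\le2\theta(t),\qquad
 \lambda\psi''(\lambda)\le\psi'(\lambda),\qquad
 \frac{a_k}2\le b(2^{-k})\le2a_{k+1}.
\]
\end{lemma}

\begin{proof}
The function $\psi'$ is non-negative, non-decreasing and concave, and $\psi(0)=0$. This gives $\lambda\psi''(\lambda)\le\psi'(\lambda)$ and $\lambda\psi'(\lambda)/2\le\psi(\lambda)\le\lambda\psi'(\lambda)$. Consequently $\psi(\lambda)/\lambda$ is non-decreasing and $\psi(\lambda)/\lambda^2$ is non-increasing. The first fact shows that $\theta$ is non-increasing. The second, inserted in \eqref{eq:v}, gives $t\ge v(t)/\psi(v(t))$. The bounds on $b(2^{-k})$ follow from the monotonicity of $\theta$, since $a_k\ln2$ is the integral of $\theta$ over $[2^{-k},2^{1-k}]$.
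\end{proof}

\subsubsection{Spinal decompositions}

Let $\bP^r$ be the law of a Poisson point process (PPP) of trees with intensity $r\bN$, viewed as a forest. Viewing also a single tree as a forest, define the measure
\[
 \bF:=2\beta\,\bN+\int_{(0,\infty)}r\,\pi(dr)\,\bP^r .
\]
Under $\bF$, given their heights, the trees of the forest are independent and have the laws $\bN(\,\cdot\mid H)$. For a measurable function $\varphi$ with values in $[0,1]$, the exponential formula gives
\begin{equation}\label{eq:F1}
 \bF\Big[1-\prod_{\cU\in\cF}\varphi(\cU)\Big]=\psi'(\bN[1-\varphi])-\alpha .
\end{equation}
In particular, $\bF(H>h)\le\psi'(v(h))$. Moreover, for $0<h'\le h$,
\begin{multline}\label{eq:F2}
 \bF(\text{exactly one tree has height}>h',\text{ and its height is}>h)\\
 =2\beta v(h)+\int r^2v(h)e^{-rv(h')}\,\pi(dr)=v(h)\,\psi''(v(h')).
\end{multline}

We need two known decompositions of the L\'evy tree. For $a,h>0$, let $\bP_{a,h}$ be the law of the following tree with a marked point $z$. Start with a segment $\seg oz$ of length $a$. Attach forests to it according to a PPP with intensity $dt\otimes\bF$. Then attach at $z$ an independent tree with law $\bN(\,\cdot\mid H>h)$.

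\begin{proposition}[{\cite[Theorems 4.2 and 4.5]{DLG05}}]\label{prop:spine}
Let $\Phi(\cT,z)\ge0$ be a measurable function of the subtrees branching off $\seg oz$ and their positions. Then
\[
 \bN\Big[\sum_{\cU}\Phi(\cT,z_\cU)\Big]=e^{-\alpha a}\,v(h)\,\bE_{a,h}[\Phi(\cT,z)],
\]
where the sum is over the subtrees $\cU$ above level $a$ with $H(\cU)>h$, and $z_\cU$ is the root of $\cU$.
\end{proposition}

Let us explain how this is read from \cite{DLG05}. Theorem~4.2 there provides a local time measure $\ell^a$ on level $a$ such that, given the tree below level $a$, the pairs $(z_\cU,\cU)$ form a PPP with intensity $\ell^a\otimes\bN$. Theorem~4.5 states that under $\bN(d\cT)\,\ell^a(dz)$ the subtrees branching off $\seg oz$, with their positions, have Laplace functional $\exp(-\int_0^a\psi'(\bN[1-e^{-f(t,\cdot)}])\,dt)$. The proposition follows from the Mecke formula and \eqref{eq:F1}.

Almost everywhere, $\cT$ has a unique point at maximal distance from $o$. We call the segment from $o$ to this point the \emph{trunk} of $\cT$.

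\begin{proposition}[Williams' decomposition {\cite[Lemma 3.1 and Theorem 3.3]{AD09}}]\label{prop:williams}
Under $\bN(\,\cdot\mid H=h)$, the forests attached to the trunk, together with their distances $t$ from the root, form a PPP with intensity $\mathbf 1_{[0,h]}(t)\,dt\;\bF(d\cF;\,H(\cF)\le h-t)$.
\end{proposition}

\subsection{Quasisymmetric metrics on trees}

In this subsection $(\cT,d)$ is a deterministic compact rooted geodesic $\R$-tree with more than one point. For $B\in\N$, a \emph{$B$-metric} is a metric $D$ on $\cT$ that induces the same topology as $d$ and satisfies
\begin{equation}\label{eq:Bmetric}
 t\ge1,\quad d(x,z)\le t\,d(y,z)\quad\Longrightarrow\quad D(x,z)\le Bt^B D(y,z).
\end{equation}
On a connected space, the distortion function $\phi$ can always be taken of the form $C\max(t^\kappa,t^{1/\kappa})$ \cite[Theorem 11.3]{Hei01}. So every metric quasisymmetrically equivalent to $d$ is a $B$-metric for some $B$.

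Next we show how to obtain a metric from a weight. This is a version for trees of the construction in \cite{CP13,MT26a,MT26b}. On a tree it has a short direct proof.

A \emph{$k$-segment} is a segment $\seg xy$ of length $r_k$ such that $x$ is an ancestor of $y$ and $H(y)>r_{k-1}$. A $(k-1)$-segment splits into $M$ consecutive $k$-segments $J_1,\dots,J_M$, its \emph{pieces}, which we number starting from the end nearer to the root. A sequence of sets $A_k\subset\cT$, $k\in\N$, is \emph{admissible} if
\begin{equation}\label{eq:admissible}\tag{$\bigstar$}
 \text{every $(k-1)$-segment has at least $M/5$ pieces contained in $A_k$.}
\end{equation}
The corresponding weight at scale $r_k$ will be $5/M$ on $A_k$ and a small number $\eta$ away from $A_k$. We use the convention $d(x,\emptyset)=\infty$.

\begin{lemma}\label{lem:core}
Let $M\ge16$ and $0<\eta<5/M$, and let $(A_k)$ be admissible. There are a metric $D$ quasisymmetrically equivalent to $d$ and a constant $C$ such that, for all $x\in\cT$ and $n\in\N$,
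\[
 \diam(\overline B(x,2r_n);D)\le C\,(5/M)^{n-f}\eta^{f},\qquad
 f:=\#\{k\in[1,n]_\Z: d(x,A_k)\ge r_k\}.
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $M$, $\eta$ and $\diam(\cT;d)$. Define
\[
 \varrho_k(x):=(5/M)^{1-u}\eta^{u}\quad\text{with }u=\min\{1,d(x,A_k)/r_k\},
 \qquad \Pi_n:=\varrho_1\cdots\varrho_n,\quad\Pi_0:=1 .
\]
Then $\eta\le\varrho_k\le1/2$, and $\ln\varrho_k$ is Lipschitz with constant $r_k^{-1}\ln(1/\eta)$. Since $\sum_{k\le n}r_k^{-1}\le2r_n^{-1}$,
\begin{equation}\label{eq:harnack}
 \Pi_n(x)\le\eta^{-2}\,\Pi_n(y)\qquad\text{if }d(x,y)\le r_n\text{ or }n=0 .
\end{equation}
For $x\ne y$, let $n(x,y)$ be the largest $n\in\N$ with $d(x,y)\le r_n$, or $0$ if there is none. Put $\Delta(x,y):=\Pi_{n(x,y)}(x)+\Pi_{n(x,y)}(y)$ and $\Delta(x,x):=0$. Let $D(x,y)$ be the infimum of $\sum_i\Delta(x_{i-1},x_i)$ over all finite chains from $x$ to $y$. We claim that
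\begin{equation}\label{eq:D}
 D(x,y)\asymp\Pi_{n(x,y)}(x).
\end{equation}
The upper bound follows from \eqref{eq:harnack}. For the lower bound, put $n=n(x,y)$ and $m=n+3$. One of $\seg{x\wedge y}x$ and $\seg{x\wedge y}y$ is longer than $r_{n+1}/2$. Its initial part $I$ of length $r_m$ is an $m$-segment, and $\Pi_m\asymp\Pi_n(x)$ on $I$.

Retain the pieces of $I$ that are contained in $A_{m+1}$, then those of their pieces that are contained in $A_{m+2}$, and so on. Splitting mass equally at each stage defines a non-atomic probability measure $\nu$ on $I$. By \eqref{eq:admissible}, a retained $k$-segment has mass at most $(5/M)^{k-m}$. On such a segment we also have $\Pi_k=(5/M)^{k-m}\Pi_m$.

Let $u\neq u'$ satisfy $\nu(\seg u{u'})>0$, and put $k=n(u,u')$. If $k\ge m$, then $\seg u{u'}$ meets between one and three retained $k$-segments. Applying \eqref{eq:harnack} to $u$ and a point of one of them gives
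\begin{equation}\label{eq:frostman}
 \Delta(u,u')\ge c\,\Pi_n(x)\,\nu(\seg u{u'})
\end{equation}
with a constant $c>0$. If $k<m$, take $w\in I\cap\seg u{u'}$. Then $\Delta(u,u')\ge\eta^2\Pi_k(w)\ge\eta^2\Pi_m(w)$, so \eqref{eq:frostman} holds again. For any chain from $x$ to $y$, the segments $\seg{x_{i-1}}{x_i}$ cover $\seg xy\supset I$. Summing \eqref{eq:frostman} over the chain proves \eqref{eq:D}.

Thus $D$ is a metric. Since $\eta\le\varrho_k\le1/2$ and $n(x,y)=\log_M(1/d(x,y))+O(1)$, \eqref{eq:D} gives
\[
 \frac{D(x,z)}{D(y,z)}\le C\max\{t^{\log_M2},\,t^{\log_M(1/\eta)}\},\qquad t=\frac{d(x,z)}{d(y,z)} .
\]
Finally, if $0<d(x,y)\le2r_n$, then $n(x,y)\ge n-1$. Hence $D(x,y)\le C\,\Pi_n(x)\le C(5/M)^{n-f}\eta^f$.
\end{proof}

\section{Constructing an admissible weight}\label{section:weight}

In this section $M\ge64$. A point is \emph{$h$-branching} if at least two subtrees above it have height greater than $h$.

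\begin{definition}\label{def:weight}
Let $k\in\N$ and let $I$ be a $(k-1)$-segment with pieces $J_1,\dots,J_M$. Call $I$ \emph{crowded} if $J_1\cup\dots\cup J_{M/2}$ contains at least $M/16$ points that are $r_{k-1}$-branching.
\begin{itemize}
\item If $I$ is crowded, select the pieces $J_i$ with $M/2+3\le i\le M-1$.
\item Otherwise, select the pieces $J_i$ with $2\le i\le M/2-1$ such that $J_{i-1}\cup J_i\cup J_{i+1}$ contains no $r_{k-1}$-branching point.
\end{itemize}
Let $A_k$ be the union of the selected pieces of all $(k-1)$-segments.
\end{definition}

\begin{lemma}\label{lem:admissible}
The sequence $(A_k)$ satisfies \eqref{eq:admissible}.
\end{lemma}

\begin{proof}
A crowded segment has $M/2-3\ge M/5$ selected pieces. In a segment that is not crowded, each $r_{k-1}$-branching point rules out at most four values of $i$. So at least $M/2-2-M/4\ge M/5$ pieces are selected.
\end{proof}

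The point of this definition is that being close to $A_k$ forces one of two events, each of which is visible along the ancestral line.

\begin{definition}\label{def:events}
Let $z\in\cT$ and $k\in\N$.
\begin{itemize}
\item A point $w\in\seg oz$ is a \emph{witness for $k$} if $d(w,z)<r_k$, exactly one subtree branching off $\seg oz$ at $w$ has height greater than $r_{k-1}$, and this subtree has height greater than $r_{k-2}$. Let $E(z,k)$ be the event that there is a witness for $k$.
\item Let $G(z,k)$ be the event that at least $M/16$ points $w\in\seg oz$ with $r_k<d(w,z)<r_{k-1}$ carry a subtree branching off $\seg oz$ of height greater than $r_{k-1}$.
\item Let $f(z,n)$ be the number of $k\in[1,n]_\Z$ for which neither event occurs, and set
\[
 \varpi(z,n):=(5/M)^{n-f(z,n)}\,\eta^{f(z,n)} .
\]
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:near}
If $d(z,A_k)<r_k$, then $E(z,k)$ or $G(z,k)$ occurs. Consequently, the metric $D$ of Lemma~\ref{lem:core} satisfies $\diam(\overline B(z,2r_n);D)\le C\varpi(z,n)$ for all $z$ and $n$.
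\end{lemma}

\begin{proof}
Let $y$ be a point of a selected piece $J_i$ of a $(k-1)$-segment $I$, with $d(y,z)<r_k$.

Suppose that $I$ is crowded. Since $d(y,y\wedge z)<r_k$ and $M/2+3\le i\le M-1$, every point of $J_1\cup\dots\cup J_{M/2}$ is an ancestor of $z$ whose distance from $z$ lies in $(r_k,r_{k-1})$. Above each $r_{k-1}$-branching point among these there is a subtree of height greater than $r_{k-1}$ that does not contain $z$. So $G(z,k)$ occurs.

Suppose that $I$ is not crowded. Let $y^+$ be its endpoint farther from the root, and put $w=z\wedge y^+$. Then $d(y,w)+d(w,z)=d(y,z)<r_k$. Hence $w\in J_{i-1}\cup J_i\cup J_{i+1}$, and so $w$ is not $r_{k-1}$-branching. The subtree above $w$ that contains $y^+$ branches off $\seg oz$, and its height is at least $H(y^+)>r_{k-2}$. All other subtrees above $w$ have height at most $r_{k-1}$. So $w$ is a witness for $k$.
\end{proof}

Call $k\in\N$ \emph{calm} if $b(r_{k-1})\le\sqrt M$. This is a deterministic property. The grouping of scales into intervals in the next proof is adapted from \cite[Section 3]{MT26b}.

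\begin{lemma}\label{lem:probabilities}
Let $M$ be sufficiently large, let $a>0$, and let $S\subset[1,n]_\Z$ consist of calm indices. Then
\[
 \bP_{a,r_n}\Big[\bigcap_{k\in S}G(z,k)\Big]\le e^{-M\#S/20},\qquad
 \bP_{a,r_n}\Big[\bigcap_{k\in S}E(z,k)\Big]\le6^n\prod_{k\in S}\frac{v(r_{k-2})}{v(r_{k-1})}.
\]
\end{lemma}

\begin{proof}
The events $G(z,k)$ concern disjoint parts of $\seg oz$, so they are independent. For calm $k$, the number of points counted in $G(z,k)$ is Poisson with mean at most $r_{k-1}\psi'(v(r_{k-1}))\le2\sqrt M$. By the exponential Markov inequality, $G(z,k)$ has probability at most $\exp(2(e-1)\sqrt M-M/16)\le e^{-M/20}$. This proves the first bound.

A point that is a witness for $i$ and for $j\ge i$ is a witness for every index in between. Suppose that $E(z,k)$ occurs for all $k\in S$. Let $j_1=\max S$, let $w_1$ be a witness for $j_1$, and let $i_1\ge1$ be the smallest index for which $w_1$ is a witness. Repeat with the largest element $j_2$ of $S$ below $i_1$, and so on. We obtain disjoint intervals $[i_l,j_l]_\Z$ covering $S$, with each $j_l$ calm, and \emph{distinct} points $w_l$ such that $w_l$ is a witness for both $i_l$ and $j_l$. There are at most $3^n$ families of disjoint intervals in $[1,n]_\Z$.

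Fix $i\le j\le n$ with $j$ calm. By \eqref{eq:F2} and Lemma~\ref{lem:theta}, the expected number of points $w\ne z$ that are witnesses for both $i$ and $j$ is at most
\[
 r_j\,v(r_{i-2})\,\psi''(v(r_{j-1}))\le\frac{2b(r_{j-1})}{M}\cdot\frac{v(r_{i-2})}{v(r_{j-1})}\le\frac{v(r_{i-2})}{v(r_{j-1})}=\prod_{k=i}^j\frac{v(r_{k-2})}{v(r_{k-1})}.
\]
The probability that $z$ itself is such a witness is at most $v(r_{i-2})/v(r_n)$, which obeys the same bound. For a fixed family of intervals, there are at most $n+1\le2^n$ ways to decide which $w_l$, if any, equals $z$. The other $w_l$ are distinct atoms of a PPP that is independent of the tree attached at $z$. By the multivariate Mecke formula, the probability of each possibility is at most the product of the above bounds over the intervals. The intervals cover $S$ and every factor is at most $1$, so the second bound follows.
\end{proof}

\begin{lemma}\label{lem:moment}
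Let $p>1+\Lambda$. There are $M$, $\eta\in(0,5/M)$, constants $C,\zeta>0$ and an infinite set $\cI\subset\N$ such that
\[
 r_n^{-1}v(r_n)\,\bE_{a,r_n}[\varpi(z,n)^p]\le Ce^{-\zeta n}\qquad\text{for all }n\in\cI,\ a>0 .
\]
\end{lemma}

\begin{proof}
Choose $K\ge1$ and $\varepsilon\in(0,1/3)$ with $\Lambda_K+2\varepsilon+3K\varepsilon<p-1$. We take $M=2^\mu$ large in terms of $K,p,\varepsilon$, and we set $\eta:=M^{-(K+p+2)/\varepsilon}$. Let $\cI$ be the set of $n$ such that
\begin{equation}\label{eq:goodn}
 \sum_{j=1}^{\mu n}(a_j-K)_+\le(\Lambda_K+\varepsilon)\mu n .
\end{equation}
The summands are non-negative, so the lower limit defining $\Lambda_K$ is unchanged if it is taken along multiples of $\mu$. Hence $\cI$ is infinite.

Let $n\in\cI$. Then $\sum_{j=1}^{\mu n}a_j\le(K+p)\mu n$, and so
\begin{equation}\label{eq:count}
 r_n^{-1}v(r_n)\le v(1)\,M^{(K+p+1)n}.
\end{equation}
If $k$ is not calm, then $a_{\mu(k-1)+1}>\sqrt M/2$ by Lemma~\ref{lem:theta}. So at most $2(K+p)\mu n/\sqrt M\le\varepsilon n$ indices in $[1,n]_\Z$ are not calm. We split the expectation according to three events.

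\emph{The event $f(z,n)\ge\varepsilon n$.} Here $\varpi(z,n)^p\le\eta^{\varepsilon n}$. By \eqref{eq:count}, the contribution is at most $v(1)M^{-n}$.

\emph{The event that $G(z,k)$ occurs for at least $\varepsilon n$ calm indices $k\le n$.} By Lemma~\ref{lem:probabilities}, its probability is at most $2^ne^{-\varepsilon Mn/20}\le M^{-(K+p+2)n}$. The contribution is again at most $v(1)M^{-n}$.

\emph{The remaining event.} Here $E(z,k)$ occurs for all $k$ in some set $S\subset[1,n]_\Z$ of at least $(1-3\varepsilon)n$ calm indices. For each such $S$,
\[
 \log_2\Big(v(r_n)\prod_{k\in S}\frac{v(r_{k-2})}{v(r_{k-1})}\Big)
 =\log_2v(r_{-1})+\sum_{k\in[1,n+1]_\Z\setminus S}\log_2\frac{v(r_{k-1})}{v(r_{k-2})}.
\]
The last sum consists of at most $\mu(3\varepsilon n+1)$ of the terms $a_j$ with $-\mu<j\le\mu n$. Using $a_j\le K+(a_j-K)_+$ and \eqref{eq:goodn}, we bound it by $(3K\varepsilon+\Lambda_K+\varepsilon)\mu n+O(1)$. There are at most $2^n$ sets $S$, and $\varpi(z,n)\le(5/M)^n$. By Lemma~\ref{lem:probabilities}, the contribution is at most
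\[
 C\,12^n\,5^{pn}M^{(1-p+3K\varepsilon+\Lambda_K+\varepsilon)n}\le C\,(12\cdot5^pM^{-\varepsilon})^n .
\]
This decays exponentially once $M$ is large.
\end{proof}

\section{Constructing a flow of finite energy}\label{section:flow}

Fix $B\in\N$, $p>1$ and $M=2^\mu\ge8$. Put $q:=p/(p-1)$ and $W:=M^{4B}$, and fix $c\in\N$ with $M^c\ge2(q-1)$.

A \emph{schedule} is a deterministic sequence of integers $0\le k_0<k_1<\cdots$ with bounded gaps, in which each gap is either equal to $1$ (a \emph{short step}) or larger than $c$ (a \emph{long step}). Given a schedule, we work under the probability measure $\bP:=\bN(\,\cdot\mid H>4r_{k_0})$.

\subsection{Sticks}

We define a family of segments of $\cT$, called \emph{sticks}, organized in generations. Sticks of generation $g$ have length $r_{k_g}$. If a rooted tree $\cU$ has height greater than $4r_j$, its \emph{$j$-stick} is the part of its trunk between distances $r_j$ and $2r_j$ from its root. Generation $0$ consists of the $k_0$-stick $Q_0$ of $\cT$.

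\begin{definition}\label{def:sticks}
Let $Q$ be a stick of generation $g$, and write $i=k_g$, $j=k_{g+1}$. Set $h=r_i$ if the step from $i$ to $j$ is short, and $h=r_{i+c}$ if it is long. Consider the forests of height at most $h$ that are attached to the interior of $Q$. The trees of height greater than $4r_j$ in these forests are the \emph{teeth} of $Q$. Let $m=m(Q)<\infty$ be their number. The \emph{children} $Q'$ of $Q$ and their \emph{factors} $\varphi(Q')$ are as follows.
\begin{itemize}
\item \emph{Short step, $m=0$.} The children are the $M$ consecutive subsegments of $Q$ of length $r_j$, each with factor $1$.
\item \emph{Short step, $m\ge1$.} Put $\tau:=W^{-p}/(1+W^{-p})$. The children are the same $M$ subsegments, each with factor $1-\tau$, and the $j$-stick of the tallest tooth, with factor $\tau W$.
\item \emph{Long step, $m=0$.} The only child is the initial subsegment of $Q$ of length $r_j$, with factor $W^{j-i}$.
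\item \emph{Long step, $m\ge1$.} The children are the $j$-sticks of all the teeth, each with factor $W^{j-i}/m$.
\end{itemize}
The \emph{flow} is defined by $F(Q_0):=1$ and $F(Q'):=F(Q)\varphi(Q')$. Its \emph{energy} is $\sum_QF(Q)^q$, where the sum is over all sticks.
\end{definition}

The flow does not refer to any particular $B$-metric. This is what lets us treat all of them at once.

\begin{lemma}\label{lem:energy}
If the energy is finite, then $\dim_H(\cT,D)\ge p$ for every $B$-metric $D$.
\end{lemma}

\begin{proof}
Write $D(Q)$ for the $D$-distance between the endpoints of $Q$.

\emph{Step 1: the flow inequality.} Let $Q'$ be a child of $Q$, and let $x'$ be the endpoint of $Q'$ nearer to the root. Both endpoints of $Q$ are within $d$-distance $2r_i$ of $x'$. By \eqref{eq:Bmetric},
\[
 D(Q)\le2B(2M^{j-i})^BD(Q')\le W^{j-i}D(Q').
\]
In a short step, the triangle inequality also bounds $D(Q)$ by the sum of $D(Q')$ over the $M$ subsegments. Taking convex combinations of these bounds, we obtain in all four cases
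\begin{equation}\label{eq:flow}
 F(Q)D(Q)\le\sum_{Q'\text{ child of }Q}F(Q')D(Q').
\end{equation}

\emph{Step 2: separation.} For a stick $Q$ of length $r_k$, let $\widehat Q$ be the union of $Q$ and the forests of height at most $r_k$ attached to its interior. This set is compact, and it contains $\widehat{Q'}$ for each child $Q'$ of $Q$. We claim that a set of $d$-diameter less than $r_k$ meets $\widehat Q$ for at most two sticks $Q$ of length $r_k$.

Every stick lies on the trunk of $\cT$ or of a tooth. Take two sticks $Q_1,Q_2$ of length $r_k$ on the trunks of different trees $\cU_1,\cU_2$, labelled so that $\cU_1\not\subset\cU_2$. There are two possibilities. Either $\cU_1$ and $\cU_2$ share at most their roots, or $\cU_2$ lies in a forest attached to the trunk of $\cU_1$, and this forest has height at least $H(\cU_2)>4r_k$. In both cases $\widehat Q_1$ contains no point of $\cU_2$ other than possibly its root. On the other hand, $\widehat Q_2$ lies in $\cU_2$ at distance at least $r_k$ from its root. Hence $d(\widehat Q_1,\widehat Q_2)\ge r_k$.

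A forest provides teeth at only one step, because the ranges of heights $(4r_j,h]$ of different steps are disjoint. So all sticks on a given trunk come from subdividing a single stick, and those of length $r_k$ have disjoint interiors. The nearest-point projection onto the trunk is $1$-Lipschitz and maps $\widehat Q$ onto $Q$. The claim follows.

\emph{Step 3: covers.} Let $U_1,\dots,U_L$ be non-empty open sets that cover $\cT$ and have $d$-diameter less than $r_{k_0}$. For each $U_l$, let $g$ be such that $r_{k_{g+1}}\le\diam(U_l;d)<r_{k_g}$. Assign to $U_l$ the sticks $Q$ of generation $g$ with $\widehat Q\cap U_l\ne\emptyset$. By Step 2 there are at most two of them.

For such a stick, pick $u\in\widehat Q\cap U_l$ and then $u'\in U_l$ with $d(u,u')\ge r_{k_{g+1}}/3$. The endpoints of $Q$ are within $2r_{k_g}$ of $u$, and the gaps of the schedule are bounded. So \eqref{eq:Bmetric} gives $D(Q)\le C\diam(U_l;D)$, where $C$ does not depend on the cover.

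Let $\cC$ be the finite set of all assigned sticks. Along any infinite line of descent the sets $\widehat Q$ have a common point, and this point lies in some $U_l$. So every infinite line of descent from $Q_0$ meets $\cC$. Every stick has at least one child, so we may iterate \eqref{eq:flow} until we reach $\cC$. By H\"older's inequality,
\[
 0<D(Q_0)\le\sum_{Q\in\cC}F(Q)D(Q)\le\Big(\sum_QF(Q)^q\Big)^{1/q}\Big(2C^p\sum_{l=1}^L\diam(U_l;D)^p\Big)^{1/p}.
\]
The metrics $D$ and $d$ induce the same compact topology. Hence the $p$-dimensional Hausdorff measure of $(\cT,D)$ can be computed with covers of the above kind, and it is positive.
\end{proof}

\subsection{The expected energy}

Let $\cG_g$ be the $\sigma$-algebra generated by $H(\cT)$ and by the positions and heights of the teeth of all sticks of generation less than $g$. It determines the genealogy of the sticks up to generation $g$, together with their flows.

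Let $Q$ be a stick of generation $g$, and put $i=k_g$. Given $\cG_g$, the forests of height at most $r_i$ attached to $Q$ form a PPP with intensity $dt\otimes\bF(\,\cdot\,;H\le r_i)$. Indeed, given their heights, the teeth are independent with laws $\bN(\,\cdot\mid H)$. By induction, Proposition~\ref{prop:williams} therefore applies to each trunk when it is first used. The stick $Q$ is at distance more than $r_i$ from the tip of its trunk, so the height constraint in that proposition does not affect these forests. Finally, the earlier steps examined only forests of height greater than $4r_i$ on this trunk.

With the notation of Definition~\ref{def:sticks}, it follows from \eqref{eq:F1} that for $\xi\in[0,1]$,
\begin{equation}\label{eq:gf}
 \bE[\xi^{m(Q)}\mid\cG_g]=\exp\!\Big(-r_i\big[\psi'\big(\xi v(h)+(1-\xi)v(4r_j)\big)-\psi'(v(h))\big]\Big).
\end{equation}
In particular, $\Gamma_g:=\bE[\sum_{Q'\text{ child of }Q}\varphi(Q')^q\mid\cG_g]$ is a deterministic number that depends only on the step from $k_g$ to $k_{g+1}$. Consequently,
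\begin{equation}\label{eq:expected-energy}
 \bE\Big[\sum_QF(Q)^q\Big]=\sum_{g\ge0}\Gamma_0\cdots\Gamma_{g-1}.
\end{equation}
Put
\[
 u_k:=\log_Mv(4r_k),\qquad s_k:=u_k-u_{k-1}=\frac1\mu\sum_{l=\mu(k-1)-1}^{\mu k-2}a_l .
\]
Since $\mu\ge3$, Lemma~\ref{lem:theta} gives
\begin{equation}\label{eq:bs}
 1\le b(r_k)\le2a_{\mu k+1}\le2\mu\,s_{k+1}.
\end{equation}
We also set
\[
 \omega(p):=(1+W^{-p})^{-1/(p-1)},\qquad \chi(p):=e^{-M/8}+(1-e^{-M/8})\,\omega(p)<1 .
\]

\begin{lemma}\label{lem:steps}
Let $i=k_g$ and $j=k_{g+1}$.
\begin{enumerate}
\item[(i)] For a short step, $\Gamma_g\le M$. If moreover $b(r_i)\le M/16$, then $\Gamma_g\le M\chi(p)$.
\item[(ii)] There is a constant $C_0$, depending only on $M$, $p$ and $c$, such that for a long step
\[
 \log_M\Gamma_g\le4Bq(j-i)-(q-1)(u_j-u_i)+C_0\,s_{i+c+1}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m=m(Q)$. All probabilities below are conditional on $\cG_g$.

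(i) If $m=0$, then $\sum\varphi(Q')^q=M$. If $m\ge1$, then, using $(p-1)q=p$,
\[
 \sum\varphi(Q')^q\le M\big[(1-\tau)^q+(\tau W)^q\big]=M(1+W^{-p})^{1-q}=M\omega(p).
\]
By \eqref{eq:gf} with $\xi=0$ and Lemma~\ref{lem:theta}, $\bP[m=0]\le\exp(-M/4+2b(r_i))$. This is at most $e^{-M/8}$ when $b(r_i)\le M/16$.

(ii) Here $\Gamma_g=W^{q(j-i)}\bE[(m\vee1)^{1-q}]$. Put $y:=v(h)/v(4r_j)<1$. For $x\ge1$, let
\[
 \xi:=e^{-1/x},\qquad\lambda:=\xi v(h)+(1-\xi)v(4r_j).
\]
Since $1-\xi\ge1/(2x)$, we have $v(h)/\lambda\le\min\{1,2xy\}$. Write $\lambda=v(t)$ with $t\le h$. By Lemma~\ref{lem:theta},
\[
 \ln\frac{\lambda}{v(h)}=\int_t^h\theta\le h\,\theta(t)\le h\,\psi'(\lambda).
\]
Recall that $r_i/h=M^c\ge2(q-1)$. So \eqref{eq:gf} yields
\[
 \bP[m\le x]\le e\,\bE[\xi^m]\le e^{1+r_i\psi'(v(h))}\Big(\frac{v(h)}\lambda\Big)^{M^c}\le e^{1+r_i\psi'(v(h))}\min\{1,2xy\}^{2(q-1)}.
\]
Integrating this bound,
\[
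 \bE[(m\vee1)^{1-q}]=\int_1^\infty(q-1)x^{-q}\,\bP[m\le x]\,dx\le2\,e^{1+r_i\psi'(v(h))}(2y)^{q-1}.
\]
Now $r_i\psi'(v(h))\le2M^cb(h)$. Also $y=M^{u_i-u_j}\,v(h)/v(4r_i)$, and
\[
 \ln\frac{v(h)}{v(4r_i)}\le4r_i\theta(h)=4M^cb(h).
\]
Finally, $1\le b(h)\le2\mu s_{i+c+1}$ by \eqref{eq:bs}. Combining these estimates proves (ii).
\end{proof}

It remains to choose the schedule. We use long steps where $v$ grows very fast, and we start them at places where the error term $C_0s_{i+c+1}$ is comparatively small.

\begin{lemma}\label{lem:schedule}
Fix $B\in\N$. If $\Lambda<\infty$, there exists $p>1+\Lambda$ with the following property: for suitable $M$ and $c$, there are schedules with $k_0$ arbitrarily large for which \eqref{eq:expected-energy} is finite. If $\Lambda=\infty$, every $p>1$ has this property.
\end{lemma}

\begin{proof}
\emph{Step 1: parameters.} If $\Lambda<\infty$, put $P:=\Lambda+2$. If $\Lambda=\infty$, let $P>1$ be arbitrary. Set $K:=(4B+1)P$, and fix $M=2^\mu$ so large that $64K\mu\le M$ and $32\ln M\le M$. The function
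\[
 \delta(p):=\min\Big\{2,\tfrac12\log_M\frac1{\chi(p)}\Big\}
\]
is continuous and positive on $(1,\infty)$. As $p\downarrow1$ we have $\omega(p)\to0$, and hence $\delta(p)\to2$. We choose $p\in(1,P]$ so that
\begin{equation}\label{eq:choice}
 1-\delta(p)<\frac{\Lambda}{p-1}=(q-1)\Lambda .
\end{equation}
If $\Lambda=\infty$, take $p=P$. If $\Lambda=0$, take $p$ close to $1$. If $0<\Lambda<\infty$, then \eqref{eq:choice} holds at $p=1+\Lambda$, so by continuity we may take $p$ slightly larger than $1+\Lambda$. Write $\delta=\delta(p)$. Now fix $c$, and with it $C_0$. Let $N>c$ be a large integer to be chosen last.

\emph{Step 2: blocks.} For each $l\ge0$, let $i_l$ minimize $s_{i+c+1}$ over the integers $i\in[2lN,(2l+1)N)$. Then $N<i_{l+1}-i_l<3N$. We call $(i_l,i_{l+1}]$ the $l$-th \emph{block}, and we put
\[
 X_l:=\big(u_{i_{l+1}}-u_{i_l}-K(i_{l+1}-i_l)\big)_+ .
\]
The schedule starts at $k_0=i_{l_0}$, where $l_0$ is arbitrary. It crosses the $l$-th block by short steps if $X_l=0$, and by one long step if $X_l>0$. Let $Y_l$ be the sum of $\log_M\Gamma_g$ over the steps in this block. We claim that, with $i=i_l$ and $j=i_{l+1}$,
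\begin{equation}\label{eq:block}
 Y_l\le(1-\delta)(j-i)-(q-1)X_l+C_0\,s_{i+c+1}.
\end{equation}
Suppose that $X_l=0$. By \eqref{eq:bs}, the number of $k\in[i,j)$ with $b(r_k)>M/16$ is at most
\[
 \frac{32\mu(u_j-u_i)}M\le\frac{32\mu K(j-i)}M\le\frac{j-i}2 .
\]
Lemma~\ref{lem:steps}(i) then gives $Y_l\le(1-\delta)(j-i)$. If $X_l>0$, then \eqref{eq:block} follows from Lemma~\ref{lem:steps}(ii), because
\[
 4Bq-(q-1)K=\frac{4Bp-K}{p-1}\le\frac{-P}{p-1}\le-1\le1-\delta .
\]

\emph{Step 3: summation.} Let $L>l_0$, and put $n:=i_L$ and $\Sigma_L:=\sum_{l<L}X_l$. Below, $O(1)$ denotes quantities that are bounded uniformly in $L$. By the choice of $i_l$, the number $s_{i_l+c+1}$ is at most the average of $s_k$ over $2lN+c<k\le(2l+1)N+c$. For $l<L$ these ranges are disjoint subsets of $[1,n]_\Z$. Hence
\[
 \sum_{l<L}s_{i_l+c+1}\le\frac{u_n-u_0}N\le\frac{\Sigma_L+Kn}N+O(1).
\]
Summing \eqref{eq:block} gives
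\begin{equation}\label{eq:sumY}
 \sum_{l_0\le l<L}Y_l\le\Big(1-\delta+\frac{C_0K}N\Big)n-\Big(q-1-\frac{C_0}N\Big)\Sigma_L+O(1).
\end{equation}
Put $K':=3\mu NK$. For non-negative numbers $x_k$ we have $(\sum_kx_k-K')_+\ge\sum_k(x_k-K')_+$. It follows that $\mu X_l$ is at least the sum of $(a_k-K')_+$ over $\mu i_l-2<k\le\mu i_{l+1}-2$. Therefore, for every $N$,
\[
 \liminf_{L\to\infty}\Sigma_L/i_L\ge\Lambda_{K'}\ge\Lambda .
\]
By \eqref{eq:choice}, we can now fix $N$ so large that, for some $\zeta>0$, the right-hand side of \eqref{eq:sumY} is at most $-\zeta n$ for all large $L$.

So the product $\Gamma_0\cdots\Gamma_{g-1}$ decays exponentially along the endpoints of the blocks. Inside a block there are at most $3N$ generations, and by Lemma~\ref{lem:steps}(i) the product there is at most $M^{3N}$ times its value at the start of the block. Thus \eqref{eq:expected-energy} is finite.
\end{proof}

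\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{the main theorem}}

\emph{Upper bound.} Suppose that $\Lambda<\infty$, and fix $p>1+\Lambda$. Let $M$, $\eta$ and $\cI$ be as in Lemma~\ref{lem:moment}. By Lemma~\ref{lem:admissible}, we may apply Lemma~\ref{lem:core} to the sets of Definition~\ref{def:weight}. Let $D$ be the resulting metric.

Let $Z_n$ be the set of roots of the subtrees of height greater than $r_n$ above the levels $r_n,2r_n,3r_n,\dots$. Every $x$ with $d(o,x)>2r_n$ has an ancestor $z$ at one of these levels with $r_n<d(z,x)\le2r_n$, and this $z$ belongs to $Z_n$. So the balls $\overline B(z,2r_n)$ with $z\in Z_n\cup\{o\}$ cover $\cT$. By Proposition~\ref{prop:spine} and Lemma~\ref{lem:moment}, for $R\in\N$ and $n\in\cI$,
\[
 \bN\Big[\sum_{z\in Z_n,\ d(o,z)\le R}\varpi(z,n)^p\Big]\le R\,r_n^{-1}v(r_n)\sup_{a>0}\bE_{a,r_n}[\varpi(z,n)^p]\le CRe^{-\zeta n}.
\]
This bound is summable over $n\in\cI$, and $H(\cT)<\infty$. Hence, $\bN$-almost everywhere, $\sum_{z\in Z_n}\varpi(z,n)^p\to0$ along $\cI$. Also $\varpi(o,n)\le(5/M)^n$. By Lemma~\ref{lem:near}, $\dim_H(\cT,D)\le p$. Letting $p$ decrease to $1+\Lambda$ along a sequence shows that the conformal dimension is at most $1+\Lambda$.

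\emph{Lower bound.} Fix $B\in\N$, and let $p$ be as in Lemma~\ref{lem:schedule}. For each of the schedules given by that lemma, the energy is finite $\bN$-almost everywhere on $\{H>4r_{k_0}\}$. Since $k_0$ can be arbitrarily large, Lemma~\ref{lem:energy} shows that, $\bN$-almost everywhere, every $B$-metric $D$ satisfies $\dim_H(\cT,D)\ge p$.

If $\Lambda<\infty$, then $p>1+\Lambda$. If $\Lambda=\infty$, we let $p$ tend to infinity along the integers. There are countably many $B$, and every metric quasisymmetrically equivalent to $d$ is a $B$-metric for one of them. This proves (ii) and the lower bound in (i). \qed

The proof gives slightly more than (ii): the gap between $\dim_H(\cT,D)$ and $1+\Lambda$ is at least a positive deterministic constant that depends only on $\psi$ and on the distortion parameter $B$ of $D$.

\section{Examples}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
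Let $\psi$ be regularly varying with index $\gamma>1$. By Karamata's theorem,
\[
 \int_\lambda^\infty\frac{du}{\psi(u)}\sim\frac{\lambda}{(\gamma-1)\psi(\lambda)}\qquad\text{as }\lambda\to\infty,
\]
which says that $b(t)\to1/(\gamma-1)$ as $t\to0$. By Lemma~\ref{lem:theta}, the sequence $(a_k)_{k\ge1}$ is bounded. So $\Lambda=0$, and Theorem~\ref{thm:main} applies. If $\beta>0$, then $\psi(\lambda)\sim\beta\lambda^2$, so this case is included.

For $\psi(\lambda)=\lambda^\gamma$, the measure $\bN$ is a mixture of rescalings of the law of the tree with unit volume. The conclusion is unaffected by rescaling, so it holds for that law as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Let $\sigma:=1/(\gamma-1)-1>0$. For $j\in\N$ put
\[
 w_j:=2^{j^2},\qquad\lambda_j:=2^{(1+\sigma)j^2},\qquad\lambda_j^*:=2^{\sigma(2j+1)}\lambda_j .
\]
Take $\alpha=\beta=0$ and $\pi:=\sum_jw_j\lambda_j\,\delta_{1/\lambda_j}$. Then $\int r^2\,\pi(dr)=\sum_jw_j/\lambda_j<\infty$. Since $e^{-x}-1+x\asymp\min\{x,x^2\}$, we have $\psi(\lambda)\asymp\lambda\sum_jw_j\min\{1,\lambda/\lambda_j\}$. Therefore
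\[
 \psi(\lambda)\asymp w_j\lambda\ \text{ on }[\lambda_j,\lambda_j^*],\qquad
 \psi(\lambda)\asymp w_j\lambda^2/\lambda_j^*\ \text{ on }[\lambda_j^*,\lambda_{j+1}].
\]
In particular $\psi(\lambda_j)\asymp\lambda_j^\gamma$, and monotonicity gives $\psi(\lambda)=\lambda^{\gamma+o(1)}$.

The integrals of $1/\psi$ over these two intervals are of order $j/w_j$ and $1/w_j$, respectively. Hence \eqref{eq:psi} holds, $v^{-1}(\lambda_j)\asymp j/w_j$, and
\[
 v^{-1}(\lambda)\asymp\frac{\lambda_j^*}{w_j\lambda}\asymp\frac{\lambda}{\psi(\lambda)}\qquad\text{for }\lambda_j^*\le\lambda\le\frac{\lambda_{j+1}}{j+1}.
\]
So, for small $t$, the function $b(t)$ is bounded outside the intervals $I_j:=v^{-1}([\lambda_j/j,\lambda_j^*])$. The endpoints of $I_j$ are of order $2^{-j^2}$ and $j2^{-j^2}$. Across $I_j$, the function $\log_2v$ changes by $\sigma(2j+1)+\log_2j$.

It follows that, for large $j$, the intervals $[2^{-k},2^{1-k}]$ that meet $I_j$ have indices $k=j^2+O(\log j)$, and the corresponding $a_k$ add up to $2\sigma j+O(\log j)$. All other $a_k$ with $k\ge1$ are bounded by a constant. For every sufficiently large fixed $K$, we get
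\[
 \sum_{k=1}^n(a_k-K)_+=\sum_{j\le\sqrt n}2\sigma j+o(n)=\sigma n+o(n).
\]
Thus $\Lambda=\sigma$, and the conformal dimension is $1+\sigma=1/(\gamma-1)$.

For the second statement, take $\alpha=\beta=0$ and $\pi(dr)=r^{-2}\ln(1/r)\mathbf 1_{\{r<1\}}\,dr$. Then $\psi(\lambda)\asymp\lambda(\ln\lambda)^2$ for large $\lambda$. So \eqref{eq:psi} holds, and $\ln v(t)\asymp1/t$ for small $t$. Hence $\sum_{k=1}^na_k\asymp2^n$ and $\Lambda=\infty$. Finally, the value $1$ occurs by Corollary~\ref{cor:stable}.
\end{proof}

\end{document}
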